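\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\SL{\mathrm{SL}}
\def\q{/\!/}

\begin{document}

\title[Determinants and semistable flags]{Determinants and semistability for torus actions on flag spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the maximal torus $T$ of $\SL(n,\C)$ act on a flag manifold $F$, and let $L_\lambda$ be a very ample line bundle on $F$ with a $T$-linearization. Howard proved that if $L_\lambda$ has a nonzero invariant section, then its invariant sections have no common zero among the semistable flags.

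This note gives a proof of about one page, using only linear algebra and the definition of semistability. The required section is a single determinant whose columns are indexed by the boxes of the Young diagram of $\lambda$. If a general such determinant vanishes at a flag, then the nonzero rows of any nonzero matrix in its kernel destabilize that flag. The projective normality of $T$-orbit closures in $F$ follows as a consequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The G.I.T. quotients $F \q T$ of flag manifolds by a maximal torus are the weight varieties of Knutson \cite{Knutson}. For $\SL(n,\C)$ they include the classical moduli spaces of ordered points in projective space. A basic question is how much of $F \q T$ is seen by the invariants of low degree. Howard and McAllister \cite{HM} bounded the degrees needed to generate the ring of invariants. Earlier, Howard \cite{Howard} had shown that the invariants of degree one, if there are any, already define a morphism from $F \q T$ to projective space. That result, Theorem \ref{main} below, is the subject of this note. For Grassmannians it follows from the work of White \cite{White}.

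Howard's proof has three stages. Representation theory expresses the weights of the sections which are nonzero at a given flag as a Minkowski sum of vertex sets of matroid polytopes. The theorem of Gel'fand, Goresky, MacPherson and Serganova \cite{GGMS} determines the edge directions of these polytopes. Finally, unimodularity of the root system shows that the Minkowski sum has no holes. The last stage is a case of a theorem of Danilov and Koshevoy \cite{DK}, which has an elementary proof by Murota and Tamura \cite{MT}. One can also replace the last two stages by the integer decomposition theorem for sums of polymatroids \cite[Corollary 46.2c]{Schrijver}, which is derived from the matroid union theorem in \cite{CDMS}. Each of these routes first decomposes the sections of $L_\lambda^{\otimes N}$ into products of Pl\"ucker coordinates, and then requires an integrality theorem.

The proof given here does neither. We attach to a flag one linear space $K$ of matrices, and obtain an invariant section from a square system of linear equations on $K$, each equation involving only one row. Two observations then suffice.
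\begin{itemize}
\item At a semistable flag, the matrices in $K$ supported on a set $S$ of rows form a space of dimension at most the number of equations on those rows.
\item If a nonzero matrix with nonzero rows $S$ satisfies a general system, then every equation on those rows has lowered the dimension of that space without making it zero.
\end{itemize}
So a general system has no nonzero solution, and its determinant is the section we want. The complete argument is in \S\ref{sections} and \S\ref{nonvanishing}. It quotes no theorem on representations, matroids or polytopes, and it needs no description of the space of all sections.

\begin{remark}
The ingredients have classical sources. The sections are determinantal semi-invariants of the kind introduced for quivers by Schofield \cite{Schofield}; see \cite{BDFHMT} for the use of general determinants to prove effective global generation on quiver moduli. The first observation is an instance of the easy half of the Hilbert--Mumford criterion \cite{MFK}. The second yields a dual form of Rado's theorem on independent transversals of subspaces \cite{Rado}, and we prove it in full. Choosing general vectors in prescribed subspaces is a device used by Lov\'asz \cite{Lovasz}, and Geelen and Sun \cite{GS} prove Rado's theorem by principal extension, its matroid analogue. The contribution of this note is the direct reduction of Howard's theorem to one determinant, which lets these two short arguments carry the whole proof.
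\end{remark}

In \S\ref{normality} we also recover the second result of \cite{Howard}, that $T$-orbit closures in $F$ are projectively normal. That section is not needed for the main theorem.

\section{Invariant sections and statement of the main theorem}

\subsection{Weights and line bundles}

We follow the conventions of \cite{Howard}. Let $G = \SL(n,\C)$ and let $T$ be its diagonal torus. For $\nu \in \Z^n$ and $S \subseteq [n] = \{1,\ldots,n\}$ put
$$e^\nu(t) = \prod_i t_i^{\nu_i}, \qquad \nu(S) = \sum_{i \in S} \nu_i, \qquad |\nu| = \nu([n]).$$
A weight is an element of $\Z^n$ modulo $(1,\ldots,1)$. The class of $\nu$ lies in the root lattice exactly when $n$ divides $|\nu|$.

Let $\lambda$ be dominant, so that $\lambda_1 \geq \cdots \geq \lambda_n$. Its parabolic subgroup is
$$P = \{p \in G \mid p_{ik} = 0 \text{ whenever } \lambda_i < \lambda_k\},$$
and $e^\lambda$ has a unique extension to a character of $P$. The sections of the line bundle $L_\lambda^{\otimes N}$ on $F = G/P$ are the holomorphic functions $f : G \to \C$ with $f(gp) = f(g)e^{N\lambda}(p)$ for $p \in P$.

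\subsection{Semistability}

Any weight $\mu$ determines a $T$-linearization of $L_\lambda$. The invariant sections of $L_\lambda^{\otimes N}$ are then the holomorphic functions $f$ satisfying
\begin{equation}\label{inv}
f(tgp) = e^{N\mu}(t)\, f(g)\, e^{N\lambda}(p) \qquad (t \in T,\ g \in G,\ p \in P).
\end{equation}

\begin{definition}
The flag $gP$ is \emph{$\mu$-semistable} if $f(g) \neq 0$ for some holomorphic $f$ satisfying \eqref{inv} for some $N \geq 1$.
\end{definition}

\begin{theorem}[Main Theorem; Howard \cite{Howard}]\label{main}
Let $\lambda$ be a dominant weight and let $\mu$ be a weight with $\lambda - \mu$ in the root lattice. For every $\mu$-semistable $x \in F$, some $T$-invariant section of $L_\lambda$ is nonzero at $x$.
\end{theorem}

\begin{remark}\label{center}
The lattice condition holds whenever $L_\lambda$ has a nonzero invariant section. To see this, take $N = 1$ and $t = p^{-1} = \omega I$ in \eqref{inv}, with $\omega$ a primitive $n$-th root of unity. Thus the theorem includes the statement in the abstract.
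\end{remark}

From now on we represent $\lambda$ by a nonzero vector with non-negative entries. The lattice condition lets us represent $\mu$ by a vector with
\begin{equation}\label{norm}
|\mu| = |\lambda| =: d.
\end{equation}

\section{Young diagrams and determinantal sections}\label{sections}

Let $M$ be the space of complex $n \times \lambda_1$ matrices, on which $G$ acts by left multiplication. The matrices supported on the Young diagram of $\lambda$ form the $d$-dimensional subspace
$$E = \{X \in M \mid X_{ij} = 0 \text{ whenever } j > \lambda_i\}.$$
It is preserved by $P$, because $p_{ik}X_{kj} \neq 0$ forces $j \leq \lambda_k \leq \lambda_i$. Hence $gE$ depends only on the flag $gP$.

\begin{definition}
A \emph{form on row $i$} is a linear form on $M$ which involves only the entries of row $i$. A \emph{$\mu$-system} is a map $\ell = (\ell_1,\ldots,\ell_d) : M \to \C^d$, where $\ell_a$ is a form on row $i_a$ and each $i$ occurs $\mu_i$ times in the list $i_1,\ldots,i_d$. Having fixed a basis of $E$, we set
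$$f_\ell(g) = \det\big(E \to \C^d,\ X \mapsto \ell(gX)\big).$$
\end{definition}

For example, if $\lambda = (2,1,0)$, $\mu = (1,1,1)$ and $\ell_i(Y) = \alpha_i Y_{i1} + \beta_i Y_{i2}$, then $f_\ell(g)$ is the $3 \times 3$ determinant with rows $(\alpha_i g_{i1},\ \alpha_i g_{i2},\ \beta_i g_{i1})$.

\begin{lemma}\label{det}
For each $\mu$-system $\ell$, the function $f_\ell$ is a $T$-invariant section of $L_\lambda$. It is nonzero at $g$ if and only if $gE \cap \ker \ell = 0$.
\end{lemma}

\begin{proof}
The function $f_\ell$ is a polynomial. Since $\ell_a(tY) = t_{i_a}\ell_a(Y)$, we have
$$f_\ell(tgp) = e^\mu(t)\, f_\ell(g) \det(p|_E).$$
The character $\det(p|_E)$ of $P$ agrees with $e^\lambda$ on $T$, hence on $P$. This gives \eqref{inv} with $N = 1$. The second assertion is immediate from the definition.
\end{proof}

\section{Nonvanishing at semistable flags}\label{nonvanishing}

For a subspace $K \subseteq M$ and $S \subseteq [n]$, let $K_S$ be the space of matrices in $K$ whose rows outside $S$ are zero. Note that $\dim E_S = \lambda(S)$. We write $\C^S \subseteq \C^n$ for the coordinate subspace indexed by $S$.

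\begin{lemma}\label{ineq}
If $gP$ is $\mu$-semistable, then $\dim (gE)_S \leq \mu(S)$ for all $S \subseteq [n]$.
\end{lemma}

\begin{proof}
Choose a basis of $g^{-1}\C^S$ in echelon form, so that the last nonzero coordinates of its vectors equal $1$ and occupy distinct positions. Let $J$ be the set of these positions. The basis vectors are the columns indexed by $J$ of some upper unitriangular matrix $u \in P$. After replacing $g$ by $gu$ we have $g\C^J = \C^S$. Then $(gE)_S = gE_J$, which has dimension $\lambda(J)$.

For $z \in \C^*$ let $D_S$ be the diagonal matrix with $z$ in the positions of $S$ and $1$ elsewhere, and put $g(z) = D_S\, g\, D_J^{-1}$. This matrix has determinant one since $\#S = \#J$. It has a limit in $G$ as $z \to 0$, since $g_{ik} = 0$ for $i \notin S$ and $k \in J$. If $\zeta^n = z^{\#S}$, then $\zeta^{-1}D_S$ and $\zeta^{-1}D_J$ lie in $T$. So for $f$ as in \eqref{inv} with $f(g) \neq 0$, equation \eqref{norm} gives
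$$f(g(z)) = \big(\zeta^{-d}z^{\mu(S)}\big)^{N} f(g) \big(\zeta^{-d}z^{\lambda(J)}\big)^{-N} = z^{N(\mu(S) - \lambda(J))} f(g).$$
The left side stays bounded as $z \to 0$. Therefore $\lambda(J) \leq \mu(S)$.
\end{proof}

\begin{lemma}\label{cut}
If a subspace $K \subseteq M$ satisfies $\dim K_S \leq \mu(S)$ for all $S \subseteq [n]$, then $K \cap \ker \ell = 0$ for some $\mu$-system $\ell$.
\end{lemma}

\begin{proof}
Taking $S = \{i\}$ shows that $\mu_i \geq 0$, so there is a list $i_1,\ldots,i_d$ containing each $i$ exactly $\mu_i$ times. Put $K^0 = K$ and $K^a = K^{a-1} \cap \ker \ell_a$, where the form $\ell_a$ on row $i_a$ is chosen so that for every $S$,
\begin{quote}
if row $i_a$ is not identically zero on $K^{a-1}_S$, then neither is $\ell_a$.
\end{quote}
Such a choice exists because it only has to avoid finitely many proper subspaces of the space of forms on row $i_a$.

Suppose that $K^d = K \cap \ker\ell$ contains a matrix $Y \neq 0$, and let $S$ be the set of indices of its nonzero rows. Then $Y$ belongs to every term of the chain
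$$K_S = K^0_S \supseteq K^1_S \supseteq \cdots \supseteq K^d_S.$$
By the choice of $\ell_a$, the $a$-th inclusion is therefore strict whenever $i_a \in S$. This happens $\mu(S)$ times, and the last term is nonzero. Hence $\dim K_S > \mu(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $x = gP$. By Lemma \ref{ineq} we may apply Lemma \ref{cut} to $K = gE$, which gives a $\mu$-system $\ell$ with $gE \cap \ker\ell = 0$. By Lemma \ref{det}, $f_\ell$ is a $T$-invariant section of $L_\lambda$ which is nonzero at $x$.
\end{proof}

\section{Projective normality of orbit closures}\label{normality}

We first observe that the section can be taken to be a product of minors. For $I \subseteq [n]$ let $\mathbf{1}_I \in \Z^n$ be the indicator vector of $I$, and let $\Delta_I(g)$ be the minor of $g$ on the rows $I$ and the first $\#I$ columns. Let $k_1,\ldots,k_m$, where $m = \lambda_1$, be the column lengths of the Young diagram of $\lambda$. Put
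$$A_\lambda(g) = \{\mathbf{1}_{I_1} + \cdots + \mathbf{1}_{I_m} \mid \#I_j = k_j \text{ and } \Delta_{I_j}(g) \neq 0 \text{ for all } j\}.$$

\begin{corollary}\label{minors}
Let $|\mu| = |\lambda|$. The flag $gP$ is $\mu$-semistable if and only if $\mu \in A_\lambda(g)$. In that case a product $\Delta_{I_1} \cdots \Delta_{I_m}$ is a $T$-invariant section of $L_\lambda$ which is nonzero at $g$.
\end{corollary}

\begin{proof}
By \S\ref{nonvanishing} and Lemma \ref{det}, the flag is $\mu$-semistable exactly when $f_\ell(g) \neq 0$ for some $\mu$-system $\ell$. Since $f_\ell(g)$ is linear in each $\ell_a$, it suffices to consider systems of matrix entries, $\ell_a(Y) = Y_{i_a j_a}$. For such a system the map $X \mapsto \ell(gX)$ is a direct sum of $m$ maps, one for each column of $X$. It is invertible exactly when, for each $j$, the indices $i_a$ with $j_a = j$ are distinct and form a set $I_j$ of size $k_j$ with $\Delta_{I_j}(g) \neq 0$. Then $\mu = \sum_j \mathbf{1}_{I_j}$, and $f_\ell$ is a nonzero constant times $\prod_j \Delta_{I_j}$.
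\end{proof}

We use the standard criterion \cite[Proposition 13.5]{Sturmfels}: for a finite set $A \subset \Z^n$, the semigroup algebra $\C[\N A]$ is normal if and only if $\N A = \Z A \cap \Q_{\geq 0}A$.

\begin{theorem}[Howard \cite{Howard}]
In the embedding of $F$ given by the sections of $L_\lambda$, the closure of every $T$-orbit is projectively normal.
\end{theorem}

\begin{proof}
Consider the orbit of $gP$, and put $A = A_\lambda(g)$. The sections of $L_\lambda$ are spanned by $T$-weight vectors, and by Remark \ref{center} each of their weights has a representative $\mu$ with $|\mu| = d$. A section $f$ of weight $\mu$ restricts to the function $t \mapsto e^\mu(t)f(g)$ on the orbit. By Corollary \ref{minors}, some such restriction is nonzero exactly when $\mu \in A$. Distinct vectors with the same coordinate sum give linearly independent characters of $T$. Hence the homogeneous coordinate ring of the orbit closure is $\C[\N A]$.

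Let $0 \neq \nu \in \Z A \cap \Q_{\geq 0}A$. Then $|\nu| = Nd$ for an integer $N \geq 1$, and $r\nu$ is a sum of $rN$ elements of $A$ for some $r \geq 1$. The product of the corresponding sections shows that $gP$ is $\nu$-semistable for $L_{N\lambda}$, so $\nu \in A_{N\lambda}(g)$ by Corollary \ref{minors}. The diagram of $N\lambda$ consists of $N$ copies of each column of the diagram of $\lambda$. Thus $\nu$ is a sum of $N$ elements of $A$, and $\C[\N A]$ is normal.
\end{proof}

\end{document}
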